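\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{art}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\an}{{\rm an}}
\newcommand{\trop}{{\rm trop}}
\newcommand{\Trop}{{\rm Trop}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\Xan}{{X^{\rm an}}}
\newcommand{\Uan}{{U^{\rm an}}}
\newcommand{\Hcal}{{\mathscr H}}
\newcommand{\Ical}{{\mathscr I}}
\newcommand{\Lcal}{{\mathscr L}}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\Xfrak}{{\mathfrak X}}
\newcommand{\Lb}{{\overline L}}
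\newcommand{\Ob}{{\overline{\Ocal(1)}}}
\newcommand{\kcirc}{{K^\circ}}
\newcommand{\ktilde}{{\tilde K}}

\title[Monge--Amp\`ere measures and Noether normalization]
{Non-archimedean Monge--Amp\`ere measures and Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler and K\"unnemann have shown that the top wedge product of first Chern
$\delta$-forms of formally metrized line bundles on a proper variety is the
Chambert-Loir measure. We give a short proof of this theorem. Noether
normalization reduces it to the pull-back of the standard metric along a finite
morphism to projective space. In this case, both measures are the fibre over the
Gauss point weighted by local degrees. On the tropical side, this is read off
from the Newton polygon of a polynomial in one variable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}
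\tableofcontents

\section{Introduction}

At an archimedean place, Arakelov theory attaches a measure to $n$ hermitian
line bundles on an $n$-dimensional variety by multiplying their curvature forms.
At a non-archimedean place, the measure was found before the forms.
Chambert-Loir \cite{CL} defined it for metrics coming from models, by placing
the degrees of the components of the special fibre at the corresponding points
of the Berkovich space. Chambert-Loir and Ducros \cite{CLD} later built a
calculus of forms and currents and recovered this measure from smooth
approximations of the metrics. Gubler and K\"unnemann \cite{GK} added tropical
cycles to this calculus. In their theory, the curvature of a formal metric is a
$\delta$-form, and $\delta$-forms can be multiplied without any approximation.
For extensions and recent applications, see \cite{Mi,BGK,Lin}.

In this paper, we reprove the result which links $\delta$-forms to intersection
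theory on models. It is \cite[Theorem 0.3]{GK}, in the general form
\cite[Theorem 10.5]{GK}. The ground field $K$ is algebraically closed and
complete for a non-trivial non-archimedean absolute value.

\begin{thm}\label{main}
Let $X$ be a proper variety of dimension $n$ over $K$ and let
$\Lb_1,\dots,\Lb_n$ be line bundles on $X$ with formal metrics. Then the
Monge--Amp\`ere measure on $\Xan$ defined by the $\delta$-form
$c_1(\Lb_1)\wedge\dots\wedge c_1(\Lb_n)$ is the Chambert-Loir measure
$\mu_{\Lb_1,\dots,\Lb_n}$.
\end{thm}

The proofs in \cite{CLD} and \cite{GK} are local. They find the mass at the point
attached to a component of the special fibre by applying the calculus of forms
a second time, over the trivially valued residue field. There they use a total
mass formula which rests on the formulas of Stokes and Poincar\'e--Lelong. To
reach the residue field, Chambert-Loir and Ducros use Zariski--Riemann spaces.
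Gubler and K\"unnemann use formal GAGA over a non-noetherian base, alterations,
Ducros's theorem on tropicalizations of germs, and a comparison between the
tropicalizations of the generic and the special fibre.

Our argument is global and needs none of these tools. Both measures are
multilinear and birationally invariant. Polarization and Noether normalization
then leave a single case to consider.

\begin{thm}\label{finite}
Let $X$ be an $n$-dimensional variety, let $\pi\colon X\to\PP^n_K$ be a finite
morphism, and let $\Lb=\pi^*\Ob$ for the standard metric on $\Ocal(1)$. Then the
Monge--Amp\`ere measure and the Chambert-Loir measure of $\Lb$ are both equal to
\[
\sum_{\pi(x)=\eta}d_x\,\delta_x,
\]
where $\eta$ is the Gauss point and $d_x$ is the local degree of $\pi$ at $x$.
\end{thm}

For the Chambert-Loir measure, this holds because a residue degree is bounded by
the degree of the field extension and the total masses agree. For the
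Monge--Amp\`ere measure, we push forward along $-\log|f|$ for a rational
function $f$. The result is given by the Newton polygon of the characteristic
polynomial of $f$.

The individual devices are known. Studying a tropical variety through its
projections to hypersurfaces goes back to Bieri and Groves \cite{BG}, and Newton
polygons are related to tropical intersection numbers in \cite{Ra}. Local degrees
over the skeleton of a torus underlie the calibrations of \cite{CLD} and the
weighted skeletons of \cite{GJR,Mi}, so the formula in Theorem \ref{finite} is
the one these theories lead one to expect. Writing a model metric as a quotient
of Fubini--Study metrics is standard (see \cite[\S 10]{Gu03}, \cite[\S 5]{BE}).
What appears to be new is that these devices suffice for Theorem \ref{main}.
The method does not address the non-algebraic analytic spaces treated in
\cite{CLD}.

Section \ref{sec-trop} lists the facts we need from tropical geometry. In Section
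\ref{sec-measures}, we recall the two measures. From \cite{GK} we take only the
construction of the objects occurring in Theorem \ref{main}. We prove Theorem
\ref{finite} in Section \ref{sec-finite} and deduce Theorem \ref{main} in Section
\ref{sec-comparison}.

\medskip
\centerline{\sc Notations and Terminology}\nopagebreak
\medskip

We write $\kcirc$ for the valuation ring of $K$ and $\ktilde$ for its residue
field. Varieties are integral, separated and of finite type. The completed
residue field of $x\in\Xan$ is $\Hcal(x)$. A morphism and its analytification are
denoted by the same letter. A \emph{frame} of a line bundle is a section without
zeros. We assume $n\geq1$, as for $n=0$ both measures are the unit mass on a
point.

\section{Corner loci and tropical varieties}\label{sec-trop}

In this section, we state the standard results on tropical cycles which are used
later. All weights are integers and all affine maps have integral linear part.

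\begin{art}\label{corner}
Let $C$ be a tropical cycle in $\R^r$ with weights $m_\sigma$. A function $\phi$
on the support $|C|$ is \emph{piecewise linear} if its restrictions $\phi_\sigma$
to the cells of some finite subdivision are affine. Its \emph{corner locus}
$\phi\cdot C$ is the tropical cycle which gives a cell $\tau$ of codimension one
in $C$ the weight
\begin{equation}\label{weight}
\sum_{\sigma\succ\tau}m_\sigma\,d\phi_\sigma(v_{\sigma,\tau})
-d\phi_\tau\Bigl(\sum_{\sigma\succ\tau}m_\sigma v_{\sigma,\tau}\Bigr).
\end{equation}
Here $v_{\sigma,\tau}$ is a primitive lattice normal vector pointing from $\tau$
into $\sigma$. The corner locus is local, additive in $\phi$ and in $C$, and zero
for affine $\phi$. For an affine map $F$, we have
\begin{equation}\label{rules}
\phi\cdot\psi\cdot C=\psi\cdot\phi\cdot C,\qquad
F_*\bigl((\phi\circ F)\cdot C\bigr)=\phi\cdot F_*C
\end{equation}
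by \cite[\S\S 6--7]{AR}. Pull-back and stable intersection are compatible with
corner loci: if $F\colon\R^r\to\R^s$ is affine and $D$ is the stable intersection
of $\phi_1\cdot\R^s,\dots,\phi_n\cdot\R^s$, then
\begin{equation}\label{stable}
F^*D\cdot C=(\phi_1\circ F)\cdots(\phi_n\circ F)\cdot C
\end{equation}
by \cite[\S 9]{AR} and \cite[Theorem 3.3]{Al}.
\end{art}

\begin{art}\label{tropvar}
A variety $U$ is \emph{very affine} if it is a closed subvariety of a torus. The
very affine open subsets of a variety form a basis of the Zariski topology. Let
$N_U$ be the dual of the lattice $M_U=\Ocal(U)^\times/K^\times$. Units lifting a
basis of $M_U$ embed $U$ into a torus and define the tropicalization map
$\trop_U\colon\Uan\to N_{U,\R}$. Its image is the support of a tropical cycle
$\Trop(U)$ of dimension $\dim U$. Every unit $f$ on $U$ gives an affine function
$\ell_f$ on $N_{U,\R}$ whose linear part is the class of $f$ in $M_U$ and which
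satisfies
\[
-\log|f|=\ell_f\circ\trop_U.
\]

Suppose that $(f_1,\dots,f_r)\colon U\to\G_m^r$ is generically finite of degree
$k$ over the closure $H$ of its image. The multiplicity formula of
Sturmfels--Tevelev states that
\begin{equation}\label{ST}
(\ell_{f_1},\dots,\ell_{f_r})_*\Trop(U)=k\,\Trop(H),
\end{equation}
where $H$ is tropicalized in $\R^r$ (see \cite{ST,BPR} and
\cite[Theorem 13.17]{Gu13}). If $H$ is the hypersurface defined by an irreducible
Laurent polynomial $P=\sum c_mz^m$, then Kapranov's theorem with multiplicities
\cite[Theorem 3.1.3, Lemma 3.4.6]{MS} states that
\begin{equation}\label{Kapranov}
\Trop(H)=\psi_P\cdot\R^r,\qquad
\psi_P(u):=\max_m\bigl(\log|c_m|-\langle m,u\rangle\bigr).
\end{equation}
\end{art}

\section{Chambert-Loir measures and Monge--Amp\`ere measures}\label{sec-measures}

In this section, $X$ is proper of dimension $n$. We recall the two measures in
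Theorem \ref{main} and write the second one in terms of corner loci.

\begin{art}\label{models}
A \emph{formal model} of $X$ is an admissible formal $\kcirc$-scheme $\Xcal$ with
generic fibre $\Xan$. A line bundle $\Lcal$ on $\Xcal$ extending $L^\an$ defines a
\emph{formal metric} on $L$, for which the local frames of $\Lcal$ have norm one.
By Raynaud's theorem, a morphism between the generic fibres of two formal models
extends to the models after an admissible formal blow-up of the source
\cite[\S 8.4]{Bo}. Hence formal metrics are stable under tensor product and
pull-back. Since $K$ is algebraically closed, every formal model is dominated by
one with reduced special fibre, obtained by passing to power bounded functions
\cite[\S 6.4]{BGR}.
\end{art}

\begin{art}\label{CLmeasure}
Let $\Lb_1,\dots,\Lb_n$ be given by line bundles $\Lcal_1,\dots,\Lcal_n$ on a
formal model $\Xcal$ with reduced special fibre $\Xcal_s$. The generic point of
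an irreducible component $Y$ of $\Xcal_s$ is the reduction of exactly one point
$\xi_Y\in\Xan$ \cite[Proposition 2.4.4]{Be}. The \emph{Chambert-Loir measure} is
\begin{equation}\label{CLdef}
\mu_{\Lb_1,\dots,\Lb_n}:=\sum_Y\deg_{\Lcal_1,\dots,\Lcal_n}(Y)\,\delta_{\xi_Y}.
\end{equation}
It is independent of the models, symmetric and multilinear, and its total mass is
$\deg_{L_1,\dots,L_n}(X)$. For a birational morphism $p\colon X'\to X$ of proper
varieties, we have $p_*\mu_{p^*\Lb_1,\dots,p^*\Lb_n}=\mu_{\Lb_1,\dots,\Lb_n}$.
See \cite{CL} and \cite[\S 3]{Gu07}.
\end{art}

\begin{art}\label{MAdef}
A \emph{tropical chart} $(V,U)$ consists of a very affine open subset $U$ of $X$
and the preimage $V\subseteq\Uan$ of an open subset of $N_{U,\R}$. A function $g$
on $\Xan$ is \emph{smooth} if $\Xan$ is covered by tropical charts $(V_a,U_a)$
such that $g=g_a\circ\trop_{U_a}$ on $V_a$ with $g_a$ of class $C^\infty$. Smooth
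functions are dense in $C(\Xan)$ by the Stone--Weierstrass theorem.

The number
\[
\MA(\Lb_1,\dots,\Lb_n)(g):=\int_\Xan g\,c_1(\Lb_1)\wedge\dots\wedge c_1(\Lb_n)
\]
is constructed as follows \cite[5.1, 5.8, 9.13]{GK}. One takes a finite covering
as above such that $L_i$ has a frame $s_{ia}$ over $U_a$ with
\[
-\log\|s_{ia}\|=\phi_{ia}\circ\trop_{U_a}\quad\text{on }V_a
\]
for a piecewise linear function $\phi_{ia}$ on $N_{U_a,\R}$. On $V_a$, the
$\delta$-form $c_1(\Lb_i)$ is represented by the cycle
$\phi_{ia}\cdot N_{U_a,\R}$, and the wedge product is represented by the stable
intersection $D_a$ of these $n$ cycles. Next one picks a non-empty very affine
open $U\subseteq\bigcap_aU_a$. The inclusions induce affine maps
$F_a\colon N_{U,\R}\to N_{U_a,\R}$, and
$V_a\cap\Uan=\trop_U^{-1}(\Omega_a)$ for open subsets $\Omega_a$ covering
$|\Trop(U)|$. The integral is the total mass of the finitely supported measure
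given on $\Omega_a$ by the zero-cycle $F_a^*D_a\cdot\Trop(U)$ multiplied by
$g_a\circ F_a$.

The \emph{Monge--Amp\`ere measure} is the Radon measure with these integrals. We
regard it as a functional on smooth functions, so its existence as a measure will
be a consequence of our proof. If all $\Lb_i$ are equal to $\Lb$, we write
$\MA(\Lb)$ and $\mu_\Lb$.
\end{art}

\begin{definition}\label{adapted}
A non-empty very affine open subset $U$ of $X$ is \emph{adapted} to
$g,\Lb_1,\dots,\Lb_n$ if there are frames $s_i$ of $L_i$ over $U$, piecewise
linear functions $\phi_i$ on $|\Trop(U)|$ and a function $g_U$ on $|\Trop(U)|$
such that
\[
-\log\|s_i\|=\phi_i\circ\trop_U\quad\text{and}\quad g=g_U\circ\trop_U
\quad\text{on }\Uan.
\]
\end{definition}

\begin{lem}\label{unwind}
Adapted subsets exist, and their non-empty very affine open subsets are adapted.
For every adapted $U$, we have
\begin{equation}\label{MAformula}
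\MA(\Lb_1,\dots,\Lb_n)(g)
=\bigl\langle\phi_1\cdots\phi_n\cdot\Trop(U),\,g_U\bigr\rangle,
\end{equation}
where $\langle\sum m_\omega[\omega],g_U\rangle:=\sum m_\omega g_U(\omega)$. This
number is symmetric and multilinear in the $\Lb_i$. It is unchanged if $g$ and the
$\Lb_i$ are pulled back along a birational morphism of proper varieties.
\end{lem}

\begin{proof}
Take $U$ as in \ref{MAdef} and any frames $s_i$ over $U$. On $V_a\cap\Uan$, the
functions $g$ and $-\log\|s_i\|$ are the pull-backs of $g_a\circ F_a$ and
$\phi_{ia}\circ F_a+\ell_{s_i/s_{ia}}$. Since $\trop_U$ maps onto $|\Trop(U)|$,
these functions on the sets $\Omega_a$ glue to functions $g_U$ and $\phi_i$. On
each cell of a common subdivision for the $\phi_{ia}\circ F_a$, the function
$\phi_i$ is locally affine and hence affine. So $U$ is adapted, and
\eqref{MAformula} holds for this $U$ by \eqref{stable}.

Now let $U$ be any adapted subset. A change of frame adds an affine function to
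$\phi_i$ and does not affect the right hand side of \eqref{MAformula}. Let
$U'\subseteq U$ be a non-empty very affine open subset and let
$F\colon N_{U',\R}\to N_{U,\R}$ be the induced map. Then $U'$ is adapted by means
of $\phi_i\circ F$ and $g_U\circ F$. We have $F_*\Trop(U')=\Trop(U)$ by
\eqref{ST}, so $U$ and $U'$ give the same right hand side by \eqref{rules}. As
two adapted subsets contain a common one, \eqref{MAformula} holds in general.

Symmetry and multilinearity follow from \ref{corner}. For the last claim, choose
$U$ so small that the birational morphism is an isomorphism over $U$.
\end{proof}

\section{Finite morphisms to projective space}\label{sec-finite}

In this section, we prove Theorem \ref{finite}. We fix a variety $X$ of dimension
$n$ and a finite morphism $\pi\colon X\to\PP^n_K$, and we put $\Lb=\pi^*\Ob$.

\begin{art}\label{localdegree}
The \emph{standard metric} on $\Ocal(1)$ is characterized by $\max_i\|z_i\|=1$ for
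the homogeneous coordinates $z_i$. It is the formal metric given by $\Ocal(1)$ on
projective space over $\kcirc$. Put $t_i=z_i/z_0$ and $t=(t_1,\dots,t_n)$. The
\emph{Gauss point} $\eta$ is the absolute value on $K(t)$ with
$|\sum c_mt^m|=\max|c_m|$. It is the only point reducing to the generic point of
$\PP^n_{\ktilde}$, and $\Hcal(\eta)$ has residue field $\ktilde(t)$.

The points $x\in\pi^{-1}(\eta)$ are the extensions of this absolute value to
$K(X)$. They index the local factors in the decomposition
\begin{equation}\label{factors}
K(X)\otimes_{K(t)}\Hcal(\eta)=\prod_xA_x,
\end{equation}
and $A_x$ has residue field $\Hcal(x)$. The \emph{local degree} is
$d_x:=\dim_{\Hcal(\eta)}A_x$. Thus
\begin{equation}\label{degrees}
[\Hcal(x):\Hcal(\eta)]\leq d_x,\qquad\sum_xd_x=\deg(\pi).
\end{equation}
\end{art}

\begin{prop}\label{CLfinite}
We have $\mu_\Lb=\sum_xd_x\delta_x$.
\end{prop}

\begin{proof}
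By \ref{models}, the map $\pi$ extends to a morphism from a formal model $\Xcal$
with reduced special fibre to the formal completion of $\PP^n_\kcirc$. The
pull-back $\Lcal$ of $\Ocal(1)$ induces the metric of $\Lb$. A component $Y$ of
$\Xcal_s$ has $\deg_\Lcal(Y)=0$ unless it dominates $\PP^n_\ktilde$. If it does,
then $x:=\xi_Y$ lies over $\eta$, and $\ktilde(Y)$ embeds over $\ktilde(t)$ into
the residue field of $\Hcal(x)$. Therefore
\[
\deg_\Lcal(Y)=[\ktilde(Y):\ktilde(t)]\leq[\Hcal(x):\Hcal(\eta)]\leq d_x.
\]
By \eqref{CLdef}, we get $\mu_\Lb\leq\sum_xd_x\delta_x$. Both sides have total
mass $\deg_L(X)=\deg(\pi)$, so they are equal.
\end{proof}

The function $-\log\|z_0\|$ on the torus is the composition of the
tropicalization map with
\[
\phi(u):=\max(0,-u_1,\dots,-u_n).
\]
We need the following familiar fact, which says that $n$ tropical hyperplanes meet
in one point.

\begin{lem}\label{hyperplanes}
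We have $\phi^n\cdot\R^n=[0]$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_n$ be the standard basis and let $v_0=-v_1-\dots-v_n$. For
$I\subsetneq\{0,\dots,n\}$, the function $\phi$ is linear on the cone $\sigma_I$
spanned by $(v_i)_{i\in I}$. Let $C_k$ consist of the cones $\sigma_I$ with
$|I|=k$, all with weight one, so that $C_n=\R^n$ and $C_0=[0]$. For $|I|=k-1$, the
normal vectors of $C_k$ along $\sigma_I$ are the $v_j$ with $j\notin I$. Their sum
is $-\sum_{i\in I}v_i$. Hence the weight \eqref{weight} of $\sigma_I$ is
$\sum_{j=0}^n\phi(v_j)=1$, and $\phi\cdot C_k=C_{k-1}$.
\end{proof}

\begin{prop}\label{MAfinite}
We have $\MA(\Lb)(g)=\sum_xd_x\,g(x)$ for every smooth function $g$.
\end{prop}

\begin{proof}
Choose an adapted $U\subseteq\pi^{-1}(\G_m^n)$. The points $x$ over $\eta$ lie in
$\Uan$, since they are absolute values on $K(X)$. Put
$F=(\ell_{t_1},\dots,\ell_{t_n})$. By \eqref{MAformula} for the frame $\pi^*z_0$,
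it suffices to show that the two zero-cycles
\[
Z:=(\phi\circ F)^n\cdot\Trop(U),\qquad Z':=\sum_xd_x\,[\trop_U(x)]
\]
agree. The lattice $M_U$ is not contained in a finite union of hyperplanes. So
there is a unit $f$ on $U$ such that $\ell_f$ is injective on the finite set
$|Z|\cup|Z'|$, and we only have to prove that
\begin{equation}\label{goal}
(\ell_f)_*Z=\sum_xd_x\,\bigl[-\log|f(x)|\bigr].
\end{equation}

Let $P\in K[t,T]$ be irreducible with $P(t,f)=0$, and let $k=[K(X):K(t,f)]$. The
morphism $(t,f)\colon U\to\G_m^{n+1}$ has degree $k$ over the hypersurface $P=0$.
We view $\phi$ as a function on $\R^{n+1}$ independent of the last coordinate.
Then \eqref{rules}, \eqref{ST}, \eqref{Kapranov} and Lemma \ref{hyperplanes} give
\[
(F,\ell_f)_*Z=k\,\phi^n\cdot\psi_P\cdot\R^{n+1}
=k\,\psi_P\cdot\phi^n\cdot\R^{n+1}
=k\,\psi_P\cdot(\{0\}\times\R).
\]
Hence $(\ell_f)_*Z$ is the corner locus of the function $w\mapsto k\,\psi_P(0,w)$
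on $\R$.

Up to a factor in $K(t)^\times$, the polynomial $P^k$ is the characteristic
polynomial of multiplication by $f$ on $K(X)$ over $K(t)$. We compute it from
\eqref{factors}. The $d_x$ eigenvalues of $f$ on $A_x$, counted with multiplicity,
are conjugates of $f(x)$ over the complete field $\Hcal(\eta)$. So they all have
absolute value $|f(x)|$. Now $\psi_P(0,w)$ is the logarithm of the Gauss norm of
radius $e^{-w}$ of $P\in\Hcal(\eta)[T]$. Gauss norms are multiplicative, so
splitting $P^k$ into linear factors yields
\[
k\,\psi_P(0,w)=\text{const}+\sum_xd_x\max\bigl(-w,\log|f(x)|\bigr).
\]
The corner locus of this function is the right hand side of \eqref{goal}.
\end{proof}

Propositions \ref{CLfinite} and \ref{MAfinite} prove Theorem \ref{finite}.

\section{The comparison theorem}\label{sec-comparison}

In this section, we reduce Theorem \ref{main} to Theorem \ref{finite}.

\begin{definition}
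A metrized line bundle on a projective variety $X$ is \emph{Fubini--Study} if it
is isometric to the pull-back of $\Ob$ along a closed immersion $X\to\PP^r_K$.
\end{definition}

These metrics are formal. By the Segre embedding, a tensor product of
Fubini--Study line bundles is Fubini--Study.

\begin{lem}\label{FS}
Let $X$ be a projective variety of dimension $n$.
\begin{itemize}
\item[(i)] Every Fubini--Study line bundle on $X$ is isometric to $\pi^*\Ob$ for a
finite morphism $\pi\colon X\to\PP^n_K$.
\item[(ii)] The Fubini--Study line bundles generate the group of isometry classes
of formally metrized line bundles on $X$.
\end{itemize}
\end{lem}

\begin{proof}
For a closed immersion $X\to\PP^r_K$, let $\Xfrak$ be the closure of $X$ in
$\PP^r_\kcirc$. It is flat over $\kcirc$, so its special fibre has dimension $n$.

(i) Let $\Lb$ be given by this immersion. As $\ktilde$ is infinite, there are
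linear forms $y_0,\dots,y_n$ over $\kcirc$ without common zero on the special
fibre of $\Xfrak$. By properness, they generate $\Ocal_\Xfrak(1)$. Hence
$\max_i\|y_i\|=1$ on $\Xan$, which means that $\Lb\cong\pi^*\Ob$ for
$\pi=(y_0:\dots:y_n)$. This morphism is finite since $L$ is ample.

(ii) Let $\Lb$ be formally metrized. Since $L$ is a quotient of two very ample line
bundles, we may assume that $L$ is trivial.

Fix any $\Xfrak$ as above, with formal completion $\hat\Xfrak$. For non-zero
$c\in\kcirc$, the reductions of $\Xfrak$ and $\hat\Xfrak$ modulo $c$ agree. Hence
$\Xfrak$ and $\hat\Xfrak$ have the same ideal sheaves of finite type containing
$c$. In particular, an admissible formal blow-up of $\hat\Xfrak$ is the completion
of a blow-up of $\Xfrak$, which is again flat and projective with generic fibre
$X$. By Raynaud's theorem, we may therefore choose $\Xfrak$ such that the metric
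is given by a line bundle $\Lcal$ on $\hat\Xfrak$.

After multiplication by a small non-zero constant, a frame $s$ of $L$ over $X$
extends to a global section of $\Lcal$. Its local equations generate an ideal
sheaf $\Ical$. They are invertible on the generic fibre, so $\Ical$ contains a
constant $c\neq0$ and may be viewed as an ideal sheaf on $\Xfrak$. For large $m$,
the sheaf $\Ical(m)$ is generated by finitely many global sections $b_k$
\cite[4.5.5]{EGA}. Let $a_j$ be the monomials of degree $m$. We include the $ca_j$
among the $b_k$. Then both families $(a_j)$ and $(b_k)$ define closed immersions
of $X$, and hence Fubini--Study metrics $\|\ \|_a$ and $\|\ \|_b$ on $\Ocal_X(m)$.
As the $a_j$ generate $\Ocal_\Xfrak(m)$ and the $b_k$ generate $\Ical(m)$, we have
\[
\|s\|=\frac{\max_k|b_k|}{\max_j|a_j|}=\frac{\|\ \|_a}{\|\ \|_b}
\quad\text{on }\Xan.
\]
Thus $\Lb$ is a quotient of two Fubini--Study line bundles.
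\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a smooth function $g$ on $\Xan$. We have to show that
\[
\Delta(\Lb_1,\dots,\Lb_n):=\MA(\Lb_1,\dots,\Lb_n)(g)
-\int_\Xan g\,d\mu_{\Lb_1,\dots,\Lb_n}
\]
vanishes. By \ref{CLmeasure} and Lemma \ref{unwind}, this number is symmetric,
multilinear and invariant under birational pull-back. By Chow's lemma, we may
assume that $X$ is projective. By Lemma \ref{FS}(ii), we may assume that all
$\Lb_i$ are Fubini--Study. Then so is $\Lb_I:=\bigotimes_{i\in I}\Lb_i$ for every
non-empty $I\subseteq\{1,\dots,n\}$. In the polarization identity
\[
n!\,\Delta(\Lb_1,\dots,\Lb_n)
=\sum_{I\neq\emptyset}(-1)^{n-|I|}\,\Delta(\Lb_I,\dots,\Lb_I),
\]
every term on the right is zero by Lemma \ref{FS}(i) and Theorem \ref{finite}.
\end{proof}

\begin{rem}
One may take \eqref{MAformula} as the definition of the Monge--Amp\`ere measure,
and then the argument makes no reference to $\delta$-forms at all. Indeed, the
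proof of Lemma \ref{unwind} shows directly that the right hand side is independent
of $U$. Moreover, adapted subsets exist by Chow's lemma and Lemma \ref{FS}(ii),
because on a small $U$ a frame of a Fubini--Study line bundle satisfies
$-\log\|s\|=\max_j\log|f_j|$ for finitely many units $f_j$.
\end{rem}

\end{document}
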